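# A short solution of the Nash problem on arcs for the hypersurfaces $z^p+h_q(x,y)=0$

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous redémontrons, en comptant des zéros sur un disque non archimédien, la bijectivité de l'application de Nash pour les hypersurfaces $z^p+h_q(x,y)=0$. La preuve s'étend à toute caractéristique.

**Abstract.** Leyton-Alvarez proved that the Nash map of $z^p+h_q(x,y)=0$ is bijective when $h_q$ is a reduced form whose degree $q$ is prime to $p$. We obtain this theorem by counting the zeros of $z$ on a non-archimedean disc. The argument uses neither Reguera's curve selection lemma nor the general solution of the Nash problem for surfaces. One further paragraph extends it to every characteristic.

## 1. Introduction

Fix an algebraically closed field $\mathbf k$, of characteristic zero except in Section 3. Consider a normal surface $V$ over $\mathbf k$ with a single singular point $O$, and its minimal resolution $Y\to V$. The exceptional curves of $Y$ are the *essential divisors* over $V$.

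Write $V_\infty^s$ for the scheme of arcs on $V$ with origin at $O$. For an essential divisor $E$, let $N_E\subset V^s_\infty$ be the closure of the image of the set of arcs on $Y$ with origin in $E$. This set is irreducible, and its generic point $\alpha_E$ satisfies
$$\operatorname{ord}_t\alpha_E^\star(f)=\operatorname{ord}_E f$$
for every regular function $f$ on $V$. The sets $N_E$ cover $V_\infty^s$, so each irreducible component of $V_\infty^s$ is one of them. The injection $N_E\mapsto E$ from components to essential divisors is the *Nash map* $\mathcal N_V$ (see [Nas95] and [IK03, §2]). It is bijective exactly when
$$N_E\not\subset N_F\quad\text{for all essential divisors } E\ne F.$$

Bijectivity is known for toric varieties [IK03] and for quotient surface singularities [Pe13], and it can fail in higher dimension [IK03]. Fernández de Bobadilla and Pe Pereira [FP12] established it for all surfaces in characteristic zero, and de Fernex and Docampo [dFD16] later found an algebraic proof.

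Let $p,q\geq2$ be coprime integers and let $h_q(x,y)$ be a form of degree $q$ with no repeated factor. Denote by $S(p,h_q)\subset\mathbb A^3_{\mathbf k}$ the surface $z^p+h_q(x,y)=0$. Our purpose is to give a simple proof of the main theorem of [Ley11b], announced in [Ley11a].

**Theorem 1.1** (Leyton-Alvarez). *Every surface $S(p,h_q)$, with $p,q\ge 2$ coprime, has a bijective Nash map.*

The three proofs just mentioned all start from a *wedge*, a morphism $\operatorname{Spec}K[[s,t]]\to V$. Its existence rests on Reguera's curve selection lemma [Reg06], which depends on the Noetherianity of certain completed local rings of the arc space. Each proof then has substantial work left:

- [Ley11b] uses an embedded toric resolution, a reduction to $p>q\ge3$, and estimates on weighted orders and Newton polygons to factor series in two variables.
- [FP12] passes to convergent complex wedges and estimates an Euler characteristic.
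- [dFD16] specializes the wedge, resolves its indeterminacy, and compares relative canonical divisors.

We replace $K[[s]]$ by a complete valuation ring of rank one, which need not be discrete. Curve selection then holds for an arbitrary ring and takes a few lines (Lemma 2.3). The coordinates become functions of one variable on a disc, and their zeros can be counted directly. Apart from basic valuation theory, we use only the resolution of toric surfaces and Castelnuovo's criterion.

Several ideas are borrowed. From [Ley11b] come the semigroup of Section 2.1, the division of the linear factors of $h_q$ by their greatest common divisor, the comparison of the number of factors of $z$ with $q$, and the final factorization with roots of unity. The extra zeros that we count include the *returns* of [Pe13]. Decompositions of lattice vectors play a similar role for toric varieties in [IK03]. The passage from a valuation to one of rank one is a standard device of non-archimedean geometry. Our contribution is to use that device in place of wedges, and to replace the polygon estimates of [Ley11b] by a sum over the zeros of $z$.

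The method also gives a statement that [Ley11b], [FP12] and [dFD16] do not cover. For the general problem in positive characteristic, see [dFD16, §1] and [Nob18].

**Theorem 1.2.** *Theorem 1.1 holds over algebraically closed fields of any characteristic.*

Section 2 contains the whole proof of Theorem 1.1, and Section 3 the addition needed for Theorem 1.2. We do not revisit the singularities $\mathbb D_n$, $\mathbb E_6$ and $\mathbb E_7$, which [Ley11b] treats separately.

## 2. The Nash map of the hypersurfaces $S(p,h_q)$

Put $S=S(p,h_q)$. Factoring $-h_q$, we write its equation as
$$z^p=\ell_1\ell_2\cdots\ell_q, \tag{1}$$
where the $\ell_j$ are pairwise independent linear forms in $x,y$. The origin $O$ is the only singular point, so $S$ is normal.

### 2.1. A desingularization of $S(p,h_q)$

Let $\sigma\subset\mathbb R^2$ be the cone spanned by $(0,1)$ and $(p,q)$, and let
$$M=\sigma\cap\mathbb Z^2=\{(a,c)\in\mathbb Z^2\mid a\ge0,\ pc\ge qa\}.$$
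A nonzero element of $M$ is *indecomposable* if it is not the sum of two nonzero elements of $M$. List the indecomposable elements $v_i=(a_i,c_i)$ by decreasing slope:
$$v_0=(0,1),\ v_1,\ \dots,\ v_r,\ v_{r+1}=(p,q).$$
We use the classical Hirzebruch–Jung description [Oda88, §1.6]: consecutive vectors form a basis of $\mathbb Z^2$, and $v_{i-1}+v_{i+1}=b_iv_i$ with $b_i\ge2$ for $1\le i\le r$. In particular $r\ge1$, and subdividing $\sigma$ along the $v_i$ resolves the toric surface of $\sigma$. The sequence $(c_i)$ is convex and runs from $1$ to $q$, so
$$c_i<q\qquad(0\le i\le r). \tag{2}$$

**Proposition 2.1.** *For an essential divisor $E$ over $S$, set*
$$m_j=\operatorname{ord}_E\ell_j,\qquad a=\min_j m_j,\qquad c=\operatorname{ord}_Ez.$$

*i) The integers $m_1,\dots,m_q$ determine $E$.*

*ii) The vector $(a,c)$ is an indecomposable element of $M$.*

*iii) Either $c<q$, or else $c=q$, $m_1=\dots=m_q=p$ and $p\not\equiv1\pmod q$.*

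*Proof.* Let $S'\subset S\times\mathbb P^1$ be the closure of the graph of $(x:y)\colon S\setminus\{O\}\to\mathbb P^1$. Let $U_j\subset\mathbb P^1$ be the complement of the zeros of the forms other than $\ell_j$. These open sets cover $\mathbb P^1$.

Fix $j$, and choose linear coordinates such that $y=\ell_j$ and $x$ is another of the forms. With $w=y/x$, the equation of $S'$ over $U_j$ is $z^p=x^qw\,\varepsilon(w)$, where $\varepsilon$ is invertible on $U_j$. Take integers $\mu,\nu$ with $\mu q-\nu p=1$, and put $X=\varepsilon^\mu x$ and $Z=\varepsilon^\nu z$. The equation becomes
$$Z^p=X^qw.$$
This equation defines a surface in $\mathbb A^3$ whose ring is generated by the monomials $X$, $Z$ and $Z^pX^{-q}$. Its normalization is therefore the toric surface of $\sigma$.

So normalize $S'$, and resolve the toric singular point above the zero of each $\ell_j$ by the subdivision described above. This gives a resolution of $S$. Along the toric divisor of $v_i$, the functions $x,z,w$ have orders $a_i$, $c_i$ and $d_i=pc_i-qa_i$. This divisor is exceptional over $S$ exactly when $a_i>0$, that is, when $i\ge1$. The exceptional curves are thus the following.

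- There are curves $E_{j,i}$ for $1\le j\le q$ and $1\le i\le r$. Along $E_{j,i}$, the form $\ell_j$ has order $a_i+d_i>a_i$, the other forms have order $a_i$, and $z$ has order $c_i$.
- There is one curve $E_0$, given by $v_{r+1}$ in every chart. Along it all the forms have order $p$, and $z$ has order $q$. It maps isomorphically to $\mathbb P^1$, because $w$ is a primitive character orthogonal to $(p,q)$.

The essential divisors are among these curves. The list gives ii), and also i), since $pc=\sum m_j$. In view of (2), it remains to show that $E_0$ is not essential when $p=nq+1$.

In that case consecutive vectors of the sequence $(0,1),(1,1),\dots,(n,1),(p,q)$ form bases of $\mathbb Z^2$. These vectors therefore generate $M$, and $c_r=1$. The other components of $\operatorname{div}z$ that meet $E_0$ are $E_{1,r},\dots,E_{q,r}$, each meeting it once and transversally. Hence
$$0=E_0\cdot\operatorname{div}z=qE_0^2+qc_r .$$
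Thus $E_0^2=-1$, and $E_0$ can be contracted by Castelnuovo's criterion. ∎

### 2.2. Proof of Theorem 1.1

Below, $L$ denotes an algebraically closed field, complete for a non-archimedean absolute value. We put
$$\mathcal O=\{\tau\in L: |\tau|\le1\},\qquad \Delta=\{\tau\in L:|\tau|<1\}.$$
A series $f=\sum f_it^i\in\mathcal O[[t]]$ converges on the disc $\Delta$, and by its *zeros* we mean its zeros in $\Delta$. The multiplicity $\operatorname{ord}_\tau f$ is the order of the series $f(\tau+t)$. Let $\delta(f)$ be the order of the reduction of $f$ in $(\mathcal O/\Delta)[[t]]$, that is, the least $n$ with $|f_n|=1$, or $\infty$ if there is none. Both $\operatorname{ord}_\tau$ and $\delta$ are additive on products. Units of $\mathcal O[[t]]$ have no zeros.

The first lemma is the Weierstrass preparation theorem. We recall the usual proof, since $\mathcal O$ is not Noetherian.

**Lemma 2.2.** *If $\delta(f)=n<\infty$, then $f$ is a unit times $(t-\tau_1)\cdots(t-\tau_n)$, with all $\tau_i\in\Delta$. In particular $f$ has exactly $n$ zeros, counted with multiplicity.*

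*Proof.* Write $f=P+t^nu$, where $u$ is a unit and $P$ is a polynomial of degree less than $n$ with coefficients in $\Delta$. Put $R(\sum g_it^i)=\sum g_{i+n}t^i$. The map $g\mapsto u^{-1}(1-R(gP))$ is a contraction of $\mathcal O[[t]]$, which is complete for the supremum norm on coefficients. Its fixed point $g$ is a unit and satisfies $R(gf)=1$. So $gf$ is a monic polynomial of degree $n$. Its lower coefficients lie in $\Delta$, and hence so do its roots. ∎

The second lemma takes the place of curve selection.

**Lemma 2.3.** *Let $\beta\subset\alpha$ be prime ideals of a ring $A$, and let $f_1,\dots,f_n\in\alpha$ be elements not all in $\beta$. There exist a field $L$ as above and a homomorphism $\phi\colon A\to\mathcal O$ such that*
$$|\phi(f)|=1\ \text{ for all } f\notin\alpha,\qquad\text{and}\qquad 0<\max_i|\phi(f_i)|<1.$$

*Proof.* The local domain $(A/\beta)_\alpha$ is dominated by a valuation ring of its fraction field [Mat86, Theorem 10.2]. This gives a valuation $\operatorname{val}\colon A\to\Gamma_{\ge0}\cup\{\infty\}$, for an ordered group $\Gamma$, which is positive exactly on $\alpha$ and infinite exactly on $\beta$. Then $\theta=\min_i\operatorname{val}f_i$ is positive and finite. Working in $\Gamma\otimes\mathbb Q$, define
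$$\rho(f)=\sup\{s\in\mathbb Q\mid s\theta\le\operatorname{val}f\}\in[0,\infty].$$
For rational $s$, we have $s\theta\le\operatorname{val}f$ if $s<\rho(f)$, and $s\theta>\operatorname{val}f$ if $s>\rho(f)$. Adding such inequalities gives $\rho(fg)=\rho(f)+\rho(g)$. Since $\rho$ is a nondecreasing function of $\operatorname{val}$, we also have $\rho(f+g)\ge\min(\rho(f),\rho(g))$. Finally, $\rho$ vanishes outside $\alpha$, and $\min_i\rho(f_i)=1$.

Thus $2^{-\rho}$ is a non-archimedean absolute value on the domain $A/\rho^{-1}(\infty)$. Extend it to an algebraic closure of the fraction field, and let $L$ be the completion. This field is again algebraically closed [BGR84, §3.4.1]. ∎

The heart of the proof is the following count. In it, $\mathcal O$ is a $\mathbf k$-algebra, and $\ell_j$ stands for the series $\ell_j(x,y)$.

**Proposition 2.4.** *Let $E$ be an essential divisor, with $m_j,a,c$ as in Proposition 2.1. Suppose that $x,y,z\in\mathcal O[[t]]$ satisfy (1), and that $\delta(\ell_j)=m_j$ for all $j$. Then $z$ vanishes at only one point of $\Delta$.*

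*Proof.* Equation (1) gives $\delta(z)=c$. Let $\Sigma$ be the set of zeros of $z$, and suppose that $\#\Sigma\ge2$. For $\tau\in\Sigma$ put
$$a_\tau=\min_j\operatorname{ord}_\tau\ell_j,\qquad c_\tau=\operatorname{ord}_\tau z .$$
By (1), each $(a_\tau,c_\tau)$ is a nonzero element of $M$. By Lemma 2.2 we have $\sum c_\tau=c$, and we can write
$$\ell_j=\lambda\gamma_j,\qquad\text{where }\ \lambda=\prod_{\tau\in\Sigma}(t-\tau)^{a_\tau}\ \text{ and }\ \gamma_j\in\mathcal O[[t]].$$
The zeros of the $\gamma_j$ lie in $\Sigma$, and no point is a zero of all of them. Any two of the $\gamma_j$ span the others over $\mathbf k$, so their zero sets are pairwise disjoint. Put
$$e=\min_j\delta(\gamma_j)=a-\sum_{\tau\in\Sigma} a_\tau .$$
If $e=0$, then $(a,c)=\sum_\tau(a_\tau,c_\tau)$ is decomposable, contrary to Proposition 2.1 ii). Hence $e\geq 1$, and each $\gamma_j$ has a zero. It follows that
$$q\le\#\Sigma\le c .$$
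This settles the case $c<q$.

By Proposition 2.1 iii), we may now assume that $c=q$, that all $m_j$ equal $p$, and that $p\not\equiv1\pmod q$. Since $p$ and $q$ are coprime, the last condition forces $q\ge3$. We have $\#\Sigma=c=q$, so the zeros of $z$ are simple and each $\gamma_j$ vanishes at a single point $\tau_j$. As $\delta(\gamma_j)=e$ for all $j$, this means that
$$\gamma_j=u_j\,(t-\tau_j)^e,\qquad\text{with $u_j$ a unit and $\tau_1,\dots,\tau_q$ distinct.} \tag{3}$$
Taking orders at $\tau_1$ in (1) gives $p=qa_{\tau_1}+e$. Therefore $e\ge2$.

Write $\gamma_3=\kappa_1\gamma_1-\kappa_2\gamma_2$ with $\kappa_1,\kappa_2\in\mathbf k^\times$. Every unit of $\mathcal O[[t]]$ has an $e$-th root: its constant term has one, and the other coefficients can be solved for in turn because $e$ is invertible in $\mathbf k$. So for $i=1,2$ we have $\kappa_i\gamma_i=g_i^e$, where $g_i$ is a unit times $t-\tau_i$. Then
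$$\gamma_3=\prod_{\zeta^e=1}(g_1-\zeta g_2).$$
Each factor divides $\gamma_3$ and has its constant term in $\Delta$, so $1\le\delta(g_1-\zeta g_2)<\infty$. Each factor therefore has a zero, which can only be $\tau_3$. Using two different values of $\zeta$, we get $g_2(\tau_3)=0$. This is impossible, since $\tau_3\ne\tau_2$. ∎

*Proof of Theorem 1.1.* Suppose that $N_E\subset N_F$ for essential divisors $E\ne F$, and put $m_j=\operatorname{ord}_E\ell_j$. The scheme $S^s_\infty$ is affine, say $S^s_\infty=\operatorname{Spec}A$. Its universal arc is a solution $x,y,z\in tA[[t]]$ of (1). Viewed as prime ideals of $A$, the generic points satisfy $\alpha_F\subset\alpha_E$.

Consider the coefficients of $t^i$ in $\ell_j$, for all $j$ and all $i<m_j$. They are finite in number and belong to $\alpha_E$. The coefficient of $t^{m_j}$ in $\ell_j$ lies outside $\alpha_E$, hence outside $\alpha_F$. If the former coefficients all belonged to $\alpha_F$, we would thus have $\operatorname{ord}_F\ell_j=m_j$ for every $j$. Proposition 2.1 i) excludes this.

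Lemma 2.3 therefore applies to these coefficients. The image of the universal arc under $\phi$ is a solution $x,y,z\in t\,\mathcal O[[t]]$ of (1) such that
$$\delta(\ell_j)=m_j\ \text{ for all } j,\qquad \operatorname{ord}_0\ell_j<m_j\ \text{ for some } j .$$
By Lemma 2.2, this last $\ell_j$ has a zero $\tau\neq0$. Then $z$ vanishes both at $0$ and at $\tau$, which contradicts Proposition 2.4. ∎

*Remark.* The minimality of the resolution enters only through the condition $p\not\equiv 1\pmod q$ on $E_0$, and it is needed there. Suppose that $p=nq+1$. Choose $s\in\Delta\setminus\{0\}$ and $w_0\in\mathbf k$ with $h_q(1,w_0)\ne0$, and put
$$z=-h_q(t,\,w_0t+s),\qquad x=z^nt,\qquad y=z^n(w_0t+s).$$
These series satisfy (1) with $\delta(\ell_j)=p$ for all $j$, yet $z$ has $q$ distinct zeros.

## 3. Proof of the bijectivity in positive characteristic

Now let $\mathbf k$ have positive characteristic. One of $p,q$ is invertible in $\mathbf k$. At a singular point of $S$ we therefore have $dh_q=0$ and $h_q=0$, the latter by differentiating in $z$ or by Euler's identity. So $O$ is still the only singular point. The facts about $N_E$ recalled in the introduction hold in every characteristic [IK03, §2], as do Proposition 2.1 and Lemmas 2.2 and 2.3.

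*Proof of Theorem 1.2.* Suppose that $N_E\subset N_F$ with $E\neq F$, and construct $x,y,z\in\mathcal O[[t]]$ as in the proof of Theorem 1.1. The proof of Proposition 2.4 uses the characteristic only in its last paragraph, and only to know that $e$ is invertible. We may thus assume that $E=E_0$, that $q\ge3$, that (3) holds, and that $e=0$ in $\mathbf k$. We conclude with a Wronskian, as in the proof of the Mason–Stothers theorem.

Put $W(f,g)=fg'-f'g$. The function $w=y/x$ restricts to a coordinate on $E_0$, so $w'(0)\neq0$ on the generic arc $\alpha_{E_0}$. On that arc, $W(x,y)=x^2w'$ therefore has order $2p$. The coefficient of $t^{2p}$ in $W(x,y)$ thus lies outside $\alpha_{E_0}$, and Lemma 2.3 gives $\delta(W(x,y))\le2p$ over $\mathcal O$.

Let $W_1=W(x/\lambda,y/\lambda)$. Since $W(x,y)=\lambda^2W_1$ and $\delta(\lambda)=p-e$, we obtain $\delta(W_1)\le2e$. On the other hand, $W_1$ is a nonzero constant multiple of $W(\gamma_i,\gamma_j)$ whenever $i\ne j$. As $e=0$ in $\mathbf k$, formula (3) shows that $(t-\tau_j)^e$ divides both $\gamma_j$ and $\gamma_j'$. It therefore divides $W_1$, for every $j$. Lemma 2.2 now gives $qe\le2e$, which is impossible because $q\ge3$ and $e\ge1$. ∎
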